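\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cen}{\mathcal{Z}}
\newcommand{\CU}[1]{\mathcal{Z}(\mathcal{U}(\Z #1))}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\Irr}{\textnormal{Irr}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\suma}[1]{\widehat{#1}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
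\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Group rings of arbitrary finite groups: a virtual basis of the central units}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct an explicit virtual basis of the group of central units of $\Z G$ for every finite group $G$. Its elements are images of Bass units under a polynomial map, and neither characters nor Shoda pairs are needed to write them down. We compute the exact index of the group they generate in the units of the maximal order of the center of $\Q G$, in terms of class numbers.

Next we give a virtual basis made of products of generalized Bass units for all strongly monomial groups, and even for all generalized strongly monomial groups. We prove that a basis of this second kind does not exist for all finite groups: the smallest counterexample is solvable of order $48$. Finally, we apply the results to Frobenius groups with cyclic complement.
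\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $G$ be a finite group and let $\CU{G}$ be the group of central units of its integral group ring. This is a finitely generated abelian group with torsion subgroup $\pm\Cen(G)$. Its rank is the number of real conjugacy classes of $G$ minus the number of rational conjugacy classes \cite{Ferraz,RitterSehgal}. A \emph{virtual basis} of an abelian group is a basis of a free abelian subgroup of finite index. This paper deals with the problem of writing down a virtual basis of $\CU{G}$.

For cyclic groups the problem was solved by Bass \cite{Bass}, by means of the units that now carry his name. For abelian groups, the Bass units generate a subgroup of finite index by the Bass--Milnor Theorem, and a virtual basis was selected among them in \cite{JdRVG}. For non-abelian groups most of the known results provide generators of a subgroup of finite index, without independence. This was done for nilpotent groups in \cite{JPS}, for a class containing the abelian-by-supersolvable groups in \cite{JP}, for strongly monomial groups in \cite{JOdRVG14}, and by Bakshi and Kaur for generalized strongly monomial groups \cite{BK19,BK22}. For an arbitrary group with known character table, one can also obtain central units as suitable powers of units of the character fields, see Aleev \cite{Aleev}.

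Virtual bases have been given for smaller classes. Ferraz and Sim\'on \cite{FS} treated the groups $C_q\rtimes C_p$, with $p$ and $q$ odd primes. Jespers, Olteanu, del R\'io and Van Gelder treated two classes. The first consists of the abelian-by-supersolvable groups whose cyclic subgroups of order not dividing $4$ or $6$ are subnormal \cite{JOdRVG14}. The second consists of the strongly monomial groups having a complete set of strong Shoda pairs $(H,K)$ in which every index $[H:K]$ is a prime power \cite[Theorem 3.5]{JOdRVG13}.

Our main result (Theorem~\ref{basis}) gives a virtual basis with no hypothesis on $G$. Applying Newton's identities to the map $x\mapsto\sum_{t\in G}t^{-1}xt$, we get a multiplicative polynomial map $\nu$ from $\Q G$ to its center, which in each simple component is a power of the reduced norm. We show that $\nu$ sends suitable Bass units into $\Z G$, and that an explicit family of these images is a virtual basis. The closest earlier result valid for all finite groups is the theorem of Bass \cite{Bass} that the Bass units generate a subgroup of finite index in $K_1(\Z G)$. The independence of our units could be derived from it by the count made in \cite[Section 3]{BMM}. We give a direct proof instead, based like the classical results on cyclotomic units on the non-vanishing of Dirichlet $L$-series at $1$, because it also yields the regulator. This leads to an exact index formula for every finite group (Theorem~\ref{index}). For the groups and the basis of \cite{JOdRVG13}, an upper bound for the index was obtained by Bakshi and Maheshwary \cite{BM}.

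The bases of \cite{JOdRVG13,JOdRVG14} have the additional feature that their elements are products of Bass units or of generalized Bass units, and we study how far this feature can be kept. In the first class we drop the assumption that $G$ is abelian-by-supersolvable (Corollary~\ref{subnormal}), which also removes the monomiality hypothesis from \cite[Theorem 1]{BK22}. In the second class we drop the prime power condition and allow all generalized strongly monomial groups (Theorem~\ref{basisGSM}). The feature cannot be kept for all finite groups, nor even for all solvable ones. We exhibit a group of order $48$, the least possible order, with infinitely many central units, for which the group generated by the generalized Bass units contains only trivial central units (Proposition~\ref{pingpong} and Theorem~\ref{counterexample}). We do not decide whether the feature can be kept for all monomial groups. The paper ends with an application to Frobenius groups with cyclic complement (Theorem~\ref{frobenius}), a class containing the metacyclic groups of \cite{FS} and \cite[Section 5]{JOdRVG13}.

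\section{Preliminaries}

In the whole paper $G$ is a finite group. We write $x^t=t^{-1}xt$, we denote by $|g|$ the order of $g\in G$, and we put $\suma{M}=\frac1{|M|}\sum_{x\in M}x$ for a subgroup $M$. The Euler and M\"obius functions are denoted by $\varphi$ and $\mu$. We use freely that if $\Lambda_1\subseteq\Lambda_2$ are orders in a semisimple $\Q$-algebra, then $\U(\Lambda_1)=\Lambda_1\cap\U(\Lambda_2)$ and this group has finite index in $\U(\Lambda_2)$. For this and other standard facts on group rings see \cite{JdR}.

For $\chi\in\Irr(G)$, let $\rho_\chi$ be a representation affording $\chi$. For $z\in\Cen(\C G)$, let $\omega_\chi(z)=\chi(z)/\chi(1)$ be the scalar by which $z$ acts in $\rho_\chi$. Fix a set $\Xc$ of representatives of the Galois conjugacy classes in $\Irr(G)$. The maps $\omega_\chi$ identify $\Cen(\Q G)$ with $\prod_{\chi\in\Xc}\Q(\chi)$, and the maximal order $\O$ of $\Cen(\Q G)$ with the product of the rings of integers. If $z\in\O$, then the coefficient of $g$ in $|G|z$ is the algebraic integer $\sum_{\chi\in\Irr(G)}\omega_\chi(z)\chi(1)\chi(g^{-1})$. Hence
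\begin{equation}\label{conductor}
|G|\,\O\subseteq\Z G .
\end{equation}
The group $\CU{G}=\Z G\cap\U(\O)$ has finite index in $\U(\O)$. We put $F_\chi=\Q(\chi)\cap\R$ and $d_\chi=[F_\chi:\Q]$.

The real class of $g\in G$ consists of the conjugates of $g$ and $g^{-1}$, and its rational class consists of the conjugates of the generators of $\GEN{g}$. Fix a set $\Rc$ of representatives of the rational classes. For $g\in G$ let
$$S_g=\{k\in\U(\Z/|g|\Z)\mid g^k \text{ is conjugate to } g \text{ or to } g^{-1}\}.$$
Let $I_g$ be a set of positive integers, containing $1$, which represents the cosets of $S_g$ in $\U(\Z/|g|\Z)$, and let $d_g=|I_g|$. The elements $g^k$, with $g\in\Rc$ and $k\in I_g$, represent the real classes. So, by Dirichlet's Unit Theorem and \cite{Ferraz,RitterSehgal}, the rank of $\CU{G}$ is
\begin{equation}\label{rank}
r=\sum_{\chi\in\Xc}(d_\chi-1)=\sum_{g\in\Rc}(d_g-1).
\end{equation}
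Note that $d_g=1$ if $|g|$ divides $4$ or $6$.

For a root of unity $\xi\neq1$ and an integer $k$ coprime to its order, let $\eta_k(\xi)=(1-\xi^k)/(1-\xi)$, and put $\eta_k(1)=1$. If $g\in G$ and $k,m$ are positive integers with $k^m\equiv1\bmod |g|$, then
$$u_{k,m}(g)=(1+g+\dots+g^{k-1})^m+\frac{1-k^m}{|g|}(1+g+\dots+g^{|g|-1})$$
is a unit of $\Z\GEN{g}$, called a \emph{Bass unit} \cite{Bass}. Every linear character $\lambda$ of $\GEN{g}$ satisfies
\begin{equation}\label{BassValue}
\lambda(u_{k,m}(g))=\eta_k(\lambda(g))^m .
\end{equation}
In particular $u_{k,m}(g)^j=u_{k,mj}(g)$ for $j\geq1$. In order to have explicit exponents in all our constructions, we define, for positive integers $n$ and $a$,
$$\mm(n,a)=a\,n\,\varphi(n)\prod_{p\mid a,\ p\text{ prime}}\left(p^{\varphi(n)}-1\right).$$

\begin{lemma}\label{exponent}
Assume that $|g|$ divides $n$, that $k$ is coprime to $|g|$ and that $\mm(n,a)$ divides $m$. Then $u_{k,m}(g)\in1+a\Z\GEN{g}$.
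\end{lemma}
\begin{proof}
Let $w=u_{k,\varphi(n)}(g)$, let $p$ be a prime divisor of $a$ and write $n=p^in'$ with $p\nmid n'$. Modulo $p$, the unit $w^{p^i}$ belongs to $\F_p\langle g^{p^i}\rangle$. Raising to the power $p^{\varphi(n)}$ is the identity on this ring, because $p^{\varphi(n)}\equiv1\bmod n'$. Hence $w^{n(p^{\varphi(n)}-1)}\equiv1\bmod p$. If $y\equiv1\bmod p^j$ with $j\geq1$, then $y^p\equiv1\bmod p^{j+1}$. Therefore $u_{k,m}(g)$ is congruent to $1$ modulo the $p$-part of $a$.
\end{proof}

By a \emph{generalized Bass unit} of $\Z G$ we mean an element of $\Z G$ of the form
$$1-\suma{M}+u_{k,m}(g)\suma{M},\qquad\text{with } M\leq G \text{ and } g\in N_G(M).$$
It is a central unit of $\Z H$ for $H=\GEN{g}M$. By Lemma~\ref{exponent}, the displayed element does belong to $\Z G$ if $\mm(|g|,|M|)$ divides $m$. This definition covers the generalized Bass units of \cite{JOdRVG13,JOdRVG14,BK22} for all subgroups of $G$, and it is stable under conjugation by $G$.

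Independence will be tested with the homomorphism
$$\Log:\U(\Q G)\longrightarrow\R^{\Irr(G)},\qquad \Log(u)=\left(\log|\det\rho_\chi(u)|\right)_{\chi\in\Irr(G)},$$
which is constant on conjugacy classes. We give $\R^{\Irr(G)}$ its standard inner product. Let $V$ be the subspace of the vectors $(x_\chi)$ such that $x_\chi=x_{\overline\chi}$ for all $\chi$ and the sum of the $x_\chi$ over each Galois conjugacy class is zero. Then $\dim V=r$. For central $z$ the $\chi$-coordinate of $\Log(z)$ is $\chi(1)\log|\omega_\chi(z)|$. By Dirichlet's Unit Theorem, $\Log$ therefore maps $\U(\O)$ onto a full lattice in $V$, and its kernel on $\U(\O)$ is the torsion subgroup $W$ of $\U(\O)$. Consequently, \emph{a family of central units of $\Z G$ is a virtual basis of $\CU{G}$ if and only if its image under $\Log$ is a basis of $V$.}

\section{The group of central units of $\Z G$ for an arbitrary finite group $G$}\label{SectionBasis}

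We first construct the map that turns Bass units into central units. For $x\in\Q G$ let $\Tr(x)=\sum_{t\in G}x^t$. Define elements of $\Cen(\Q G)$ recursively by
\begin{equation}\label{newton}
s_0(x)=1,\qquad s_j(x)=\frac1j\sum_{i=1}^j(-1)^{i-1}s_{j-i}(x)\Tr(x^i)\quad(1\leq j\leq|G|),
\end{equation}
and put
$$\nu(x)=s_{|G|}(x).$$
The map $\nu$ need not preserve $\Z G$, but a mild congruence is enough to clear the denominators. In this section and the next, $q$ is the product of the prime divisors of $|G|$.

\begin{lemma}\label{norm}
Let $u\in\U(\Z G)$.
\begin{enumerate}
\item For every $\chi\in\Irr(G)$ we have $\omega_\chi(\nu(u))=(\det\rho_\chi(u))^{|G|/\chi(1)}$. Hence $\nu:\U(\Z G)\to\U(\O)$ is a group homomorphism and $\Log(\nu(u))=|G|\Log(u)$.
\item If $u\in1+q\Z G$, then $\nu(u)\in\CU{G}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi_\chi$ be the direct sum of $|G|/\chi(1)$ copies of $\rho_\chi$. It has degree $|G|$, and for $x\in\Q G$ the number $\omega_\chi(\Tr(x))=|G|\chi(x)/\chi(1)$ is the trace of $\Psi_\chi(x)$. After applying $\omega_\chi$, the relations (\ref{newton}) become Newton's identities. So $\omega_\chi(s_j(x))$ is the $j$-th elementary symmetric function of the eigenvalues of $\Psi_\chi(x)$. In particular $\omega_\chi(\nu(x))=\det\Psi_\chi(x)$. If $x\in\Z G$, then the eigenvalues are algebraic integers and thus $s_j(x)\in\O$. This proves the first part.

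Now let $u=1+qx$ with $x\in\Z G$. Expanding $\det(1+q\Psi_\chi(x))$ for each $\chi$, we obtain
$$\nu(u)=\sum_{j=0}^{|G|}q^js_j(x).$$
Induction on $j$ in (\ref{newton}) gives $j!\,s_j(x)\in\Z G$, and (\ref{conductor}) gives $|G|s_j(x)\in\Z G$. Every prime occurs in $j!$ with exponent at most $j$, so $\gcd(j!,|G|)$ divides $q^j$. Hence each $q^js_j(x)$ belongs to $\Z G$, and $\nu(u)\in\Z G\cap\U(\O)=\CU{G}$.
\end{proof}

Our next task is to compute the logarithms of the Bass units. For $g\in G$ let
$$v(g)=\left(\operatorname{Re}\chi(g)\right)_{\chi\in\Irr(G)} .$$
This vector depends only on the real class of $g$. By the second orthogonality relation, vectors attached to different real classes are orthogonal, and
\begin{equation}\label{length}
\|v(g)\|^2=\frac{|C_G(g)|}{\kappa_g},\qquad\text{where }\kappa_g=\begin{cases}1,&\text{if $g$ is conjugate to $g^{-1}$;}\\2,&\text{otherwise.}\end{cases}
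\end{equation}
Let $V_g$ be the span of the vectors $v(g^k)-v(g)$ with $k$ coprime to $|g|$. It depends only on the rational class of $g$, and the vectors with $k\in I_g\setminus\{1\}$ form a basis of it. The sum of the characters in a Galois conjugacy class takes the same value at $g$ and at $g^k$, so $V_g\subseteq V$. Comparing dimensions by means of (\ref{rank}), we get an orthogonal decomposition
\begin{equation}\label{decomposition}
V=\bigoplus_{g\in\Rc}V_g .
\end{equation}
For $j\geq1$, the real class of $g^j$ is determined by that of $g$. Hence $v(g)\mapsto v(g^j)$ defines a linear endomorphism $P_j$ of the span of the vectors $v(g)$. It satisfies $P_j(V_g)\subseteq V_{g^j}$, so we may regard it as an endomorphism of $V$.

\begin{lemma}\label{series}
The series $\Phi=\sum_{j\geq1}\frac1jP_j$ converges to an endomorphism of $V$, and every Bass unit satisfies
$$\Log(u_{k,m}(g))=-m\,\Phi\left(v(g^k)-v(g)\right).$$
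\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_l$ be the eigenvalues of $\rho_\chi(g)$ different from $1$, listed with multiplicity. Then $\xi_i^k\neq1$ for all $i$, and the $\chi$-coordinate of $P_j(v(g^k)-v(g))$ is $\sum_i\operatorname{Re}(\xi_i^{kj}-\xi_i^j)$. For every root of unity $\xi\neq1$ we have $\sum_{j\geq1}\operatorname{Re}(\xi^j)/j=-\log|1-\xi|$. Thus the $\chi$-coordinate of $\sum_j\frac1jP_j(v(g^k)-v(g))$ converges to $-\sum_i\log|\eta_k(\xi_i)|$. By (\ref{BassValue}), this number is $-\frac1m\log|\det\rho_\chi(u_{k,m}(g))|$. As the vectors $v(g^k)-v(g)$ span $V$, both assertions follow.
\end{proof}

Let $\mathcal{D}_g$ be the set of non-trivial Dirichlet characters modulo $|g|$ which are trivial on $S_g$. For $\psi\in\mathcal{D}_g$ let $L(1,\psi)=\sum\psi(j)/j$, where $j$ runs through the positive integers coprime to $|g|$. By Dirichlet's theorem, $L(1,\psi)\neq0$.

\begin{proposition}\label{determinant}
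We have
$$\det\Phi=\prod_{g\in\Rc}\ \prod_{\psi\in\mathcal{D}_g}L(1,\psi)\neq0 .$$
Consequently, for any positive integers $m_{g,k}$ with $k^{m_{g,k}}\equiv1\bmod|g|$, the vectors $\Log(u_{k,m_{g,k}}(g))$, with $g\in\Rc$ and $k\in I_g\setminus\{1\}$, form a basis of $V$.
\end{proposition}
\begin{proof}
If $j$ is coprime to $|g|$, then $P_j$ preserves $V_g$. Otherwise it maps $V_g$ into $V_{g^j}$, and $|g^j|<|g|$. List the elements of $\Rc$ by increasing order. Then $\Phi$ is block triangular with respect to (\ref{decomposition}), and the diagonal block at $g$ is the restriction to $V_g$ of $\sum_{\gcd(j,|g|)=1}\frac1jP_j$. The vectors
$$f_\psi=\sum_{k\in I_g}\overline{\psi(k)}\,v(g^k),\qquad\psi\in\mathcal{D}_g,$$
form a basis of $\C\otimes_\R V_g$, and $P_jf_\psi=\psi(j)f_\psi$ for $j$ coprime to $|g|$. So the eigenvalues of this block are the numbers $L(1,\psi)$. The last assertion now follows from Lemma~\ref{series} and (\ref{decomposition}).
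\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{basis}
Let $G$ be a finite group, let $q$ be the product of the prime divisors of $|G|$ and let $\Rc$ be a set of representatives of the rational classes of $G$. For $g\in\Rc$, let $I_g$ be a set of positive representatives of $\U(\Z/|g|\Z)$ modulo $S_g$ containing $1$, and let $m_g=\mm(|g|,q)$. Then
$$\left\{\nu\left(u_{k,m_g}(g)\right)\ \middle|\ g\in\Rc,\ k\in I_g\setminus\{1\}\right\}$$
is a virtual basis of $\CU{G}$. This remains true if $m_g$ is replaced by any positive integers $m_{g,k}$ such that $k^{m_{g,k}}\equiv1\bmod|g|$ and $\nu(u_{k,m_{g,k}}(g))\in\Z G$.
\end{theorem}
\begin{proof}
By Lemma~\ref{exponent} we have $u_{k,m_g}(g)\in1+q\Z G$. So, in both versions of the statement, Lemma~\ref{norm} shows that the listed elements are central units of $\Z G$ and that their logarithms are $|G|$ times those of the corresponding Bass units. These logarithms form a basis of $V$ by Proposition~\ref{determinant}.
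\end{proof}

For a subnormal cyclic subgroup, $\nu$ can be replaced by the following product of conjugates, taken from \cite{JOdRVG14}. Let $\GEN{g}=H_0\unlhd H_1\unlhd\dots\unlhd H_l=G$, and let $T_i$ be a right transversal of $H_i$ in $H_{i+1}$. Put
$$z_0=u_{k,\varphi(|g|)}(g),\qquad z_{i+1}=\prod_{t\in T_i}z_i^t,\qquad z(g,k)=z_l .$$
If $z_i$ is central in $\Z H_i$, then so are its $H_{i+1}$-conjugates, and conjugation by $H_{i+1}$ permutes the factors of $z_{i+1}$. By induction, $z(g,k)\in\CU{G}$. Since $z(g,k)$ is a product of $[G:\GEN{g}]$ conjugates of $z_0$, we have
\begin{equation}\label{LogSubnormal}
\Log(z(g,k))=[G:\GEN{g}]\,\Log\left(u_{k,\varphi(|g|)}(g)\right).
\end{equation}
Proposition~\ref{determinant} therefore gives the next result.

\begin{corollary}\label{subnormal}
Let $G$ be a finite group in which $\GEN{g}$ is subnormal whenever $d_g>1$. (This holds if all cyclic subgroups of order not dividing $4$ or $6$ are subnormal.) Then the products of Bass units $z(g,k)$, with $g\in\Rc$ and $k\in I_g\setminus\{1\}$, form a virtual basis of $\CU{G}$.
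\end{corollary}

\begin{example}
The Frobenius group $G=C_{11}^2\rtimes\SL_2(\F_3)$ is not monomial, since $\SL_2(\F_3)$ is not. The elements outside the kernel have order dividing $4$ or $6$. The twelve subgroups of order $11$ are subnormal and conjugate, and $S_g=\{\pm1\}$ if $|g|=11$. For such a $g$, the units $z(g,k)$ with $2\leq k\leq5$ form a virtual basis of $\CU{G}$.
\end{example}

\section{The index of the group generated by the virtual basis}

In this section we turn the determinant of Proposition~\ref{determinant} into an index formula. For $\chi\in\Xc$, let $h_\chi$, $R_\chi$ and $\Delta_\chi$ be the class number, the regulator and the discriminant of the real field $F_\chi$, and let $\kappa_\chi=[\Q(\chi):F_\chi]$. Let $Q_\chi$ be the index, in the group of units of the ring of integers of $\Q(\chi)$, of the subgroup generated by the roots of unity and the real units. It equals $1$ or $2$ \cite[Theorem 4.12]{Washington}. For a Dirichlet character $\psi$, let $\psi^*$ be the primitive character inducing it. For $g\in G$ we define the positive number
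$$E_g=\prod_{\psi\in\mathcal{D}_g}\ \prod_{p}\left(1-\frac{\psi^*(p)}{p}\right),$$
where $p$ runs through the prime divisors of $|g|$.

\begin{lemma}\label{classnumber}
We have $\displaystyle\det\Phi=2^r\prod_{g\in\Rc}E_g\prod_{\chi\in\Xc}\frac{h_\chi R_\chi}{\sqrt{\Delta_\chi}}$.
\end{lemma}
\begin{proof}
The group $\U(\Z/|G|\Z)$ acts on the conjugacy classes of $G$ by taking powers, and on $\Irr(G)$ by Galois conjugation. By Brauer's permutation lemma the two permutation characters are equal. We compare their non-trivial even constituents. The orbit of the class of $g\in\Rc$ contributes the members of $\mathcal{D}_g$, each once. The orbit of $\chi\in\Xc$ contributes the non-trivial characters of $\Gal(F_\chi/\Q)$, each once. The analytic class number formula \cite[Chapter 4]{Washington} says that the product of the $L(1,\psi^*)$ over the latter characters is $2^{d_\chi-1}h_\chi R_\chi/\sqrt{\Delta_\chi}$. Hence
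$$\prod_{g\in\Rc}\ \prod_{\psi\in\mathcal{D}_g}L(1,\psi^*)=2^r\prod_{\chi\in\Xc}\frac{h_\chi R_\chi}{\sqrt{\Delta_\chi}} .$$
Since $\prod_{\psi\in\mathcal{D}_g}L(1,\psi)=E_g\prod_{\psi\in\mathcal{D}_g}L(1,\psi^*)$, the lemma follows from Proposition~\ref{determinant}.
\end{proof}

\begin{theorem}\label{index}
Let $G$ be a finite group and let $B$ be the group generated by the virtual basis $\{\nu(u_{k,m_{g,k}}(g))\}$ of Theorem~\ref{basis}. Let $m$ be the product of the $r$ exponents $m_{g,k}$, and let $W$ be the torsion subgroup of $\U(\O)$. Then
$$[\U(\O):W\times B]=m\,(2|G|)^r\prod_{\chi\in\Xc}\frac{Q_\chi h_\chi}{\chi(1)^{d_\chi-1}\sqrt{d_\chi\,\kappa_\chi^{d_\chi-1}\Delta_\chi}}\ \prod_{g\in\Rc}E_g\sqrt{d_g\left(\frac{|C_G(g)|}{\kappa_g}\right)^{d_g-1}},$$
and $[\CU{G}:\pm\Cen(G)\times B]$ divides this number.
\end{theorem}
\begin{proof}
The index is the covolume of $\Log(B)$ in $V$ divided by the covolume of $\Log(\U(\O))$.

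If $v_1,\dots,v_d$ are orthogonal vectors of squared length $a$, then the Gram determinant of $v_2-v_1,\dots,v_d-v_1$ is $da^{d-1}$. By Lemmas~\ref{norm} and~\ref{series}, the lattice $\Log(B)$ has as a basis the vectors $-|G|m_{g,k}\Phi(v(g^k)-v(g))$. In view of (\ref{length}) and (\ref{decomposition}), its covolume is
$$m\,|G|^r\,|\det\Phi|\prod_{g\in\Rc}\sqrt{d_g\left(|C_G(g)|/\kappa_g\right)^{d_g-1}} .$$

The lattice $\Log(\U(\O))$ is an orthogonal sum with one summand for each $\chi\in\Xc$. Under the usual logarithmic embedding in $\R^{d_\chi}$, the units of $F_\chi$ form a lattice of covolume $\sqrt{d_\chi}R_\chi$ in the hyperplane of sum zero. The map $\Log$ repeats each coordinate $\kappa_\chi$ times and multiplies it by $\chi(1)$, so it multiplies lengths by $\chi(1)\sqrt{\kappa_\chi}$. Passing from the units of $F_\chi$ to those of $\Q(\chi)$ divides the covolume by $Q_\chi$. So the covolume of $\Log(\U(\O))$ is
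$$\prod_{\chi\in\Xc}\chi(1)^{d_\chi-1}\sqrt{d_\chi\,\kappa_\chi^{d_\chi-1}}\ \frac{R_\chi}{Q_\chi}.$$
The formula now follows from Lemma~\ref{classnumber}. The last assertion holds because $W\cap\CU{G}=\pm\Cen(G)$.
\end{proof}

Away from an explicit finite set of primes, the index in $\CU{G}$ is given by the class numbers alone.

\begin{corollary}
Take $m_{g,k}=\mm(|g|,q)$, and let $\ell$ be a prime not dividing $\prod_{p\mid q}p\,(p^{\varphi(|G|)}-1)$, where $p$ runs through the prime divisors of $q$. Then $[\CU{G}:\pm\Cen(G)\times B]$ and $\prod_{\chi\in\Xc}h_\chi$ have the same $\ell$-part.
\end{corollary}
\begin{proof}
We may assume that $G\neq1$, so that $\ell$ does not divide $2|G|\varphi(|G|)$. The residue fields of $\O/|G|\O$ have order $p^f$ with $p\mid q$ and $f\mid\varphi(|G|)$. Hence $\ell$ does not divide the order of $\U(\O/|G|\O)$, and by (\ref{conductor}) it does not divide $[\U(\O):\CU{G}]$. It remains to see that all factors in Theorem~\ref{index} other than the $h_\chi$ are units at $\ell$. This holds for $m$ by its definition. The numbers $d_g$ and $d_\chi$ divide $\varphi(|G|)$, and only divisors of $q$ ramify in $F_\chi$. Finally, the algebraic integer $p-\psi^*(p)$ equals $p$ or divides $p^{\varphi(|G|)}-1$.
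\end{proof}

\begin{example}
Let $G=A_5$ and let $g$ be a $5$-cycle. The basis consists of a single unit $\nu(u_{2,m}(g))$. The only factors different from $1$ in the two products of Theorem~\ref{index} come from $g$ and from the characters of degree $3$, with field $\Q(\sqrt5)$. The formula gives $120m\cdot\frac1{3\sqrt{10}}\cdot\sqrt{10}=40m$. This agrees with Lemma~\ref{norm}, by which the unit acts in the two representations of degree $3$ as $\big(\frac{1+\sqrt5}2\big)^{\pm40m}$.
\end{example}

\section{Products of generalized Bass units for a generalized strongly monomial group $G$}

Here we extend \cite[Theorem 3.5]{JOdRVG13} in its original form: each basis element will be a product of generalized Bass units which is non-trivial in only one simple component.

We recall the terminology of \cite{OdRS,BK19,BK22}. Let $e_\Q(\chi)$ be the primitive central idempotent of the rational group algebra associated with an irreducible character $\chi$. A \emph{Shoda pair} of $G$ is a pair $(H,K)$ such that $K$ is the kernel of a linear character $\lambda$ of $H\leq G$ with $\lambda^G$ irreducible. It is a \emph{generalized strong Shoda pair} if there is a chain $H=H_0\leq H_1\leq\dots\leq H_l=G$ such that, for $0\leq i<l$ and $e_i=e_\Q(\lambda^{H_i})$,
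\begin{itemize}
\item[(a)] $H_i$ is normal in the centralizer of $e_i$ in $H_{i+1}$, and
\item[(b)] distinct $H_{i+1}$-conjugates of $e_i$ are orthogonal.
\end{itemize}
The pair is \emph{strong} if the chain $H\leq G$ has these properties. The group $G$ is \emph{(generalized) strongly monomial} if all its irreducible characters arise from (generalized) strong Shoda pairs. A set of such pairs is \emph{complete and non-redundant} if it yields each primitive central idempotent of $\Q G$ exactly once. Abelian-by-supersolvable groups are strongly monomial \cite{OdRS}. Subnormally monomial groups and monomial groups with a Sylow tower are generalized strongly monomial (see \cite[Section 2]{BK22}).

When $[H:K]$ is not a prime power, the cyclotomic units used in \cite{JOdRVG13} may be dependent. We replace them by the units of Ramachandra. Let $\zeta$ be a root of unity of order $n$, and let $\sigma_a$ be the automorphism of $\Q(\zeta)$ with $\sigma_a(\zeta)=\zeta^a$. Put
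$$D(n)=\{d \mid d \text{ divides } n,\ d<n,\ \gcd(d,n/d)=1,\ n/d\not\equiv2\bmod4\},\qquad\xi_k=\prod_{d\in D(n)}\eta_k(\zeta^d).$$
By Ramachandra's theorem (\cite{Ramachandra}, \cite[Theorem 8.3]{Washington}), the $\xi_k$ with $k$ coprime to $n$ generate a subgroup of finite index in $\U(\Z[\zeta])$. The theorem is usually stated for $n\not\equiv2\bmod4$, where the last condition in $D(n)$ is automatic. For $n\equiv2\bmod4$ our statement is the theorem for $\zeta^2$. For a subgroup $A$ of $\U(\Z/n\Z)$, let $\pi_A(x)=\prod_{a\in A}\sigma_a(x)$. The next lemma extends \cite[Lemma 3.2]{JOdRVG13} to all $n$.

\begin{lemma}\label{relative}
Let $I$ be a set of representatives of $\U(\Z/n\Z)$ modulo $\GEN{A,-1}$ with $1\in I$. Then the units $\pi_A(\xi_k)$, with $k\in I\setminus\{1\}$, form a virtual basis of $\U(\Z[\zeta]^A)$.
\end{lemma}
\begin{proof}
The group $\pi_A(\U(\Z[\zeta]))$ contains the $|A|$-th power of every unit of $\Z[\zeta]^A$. So the $\pi_A(\xi_k)$, with $k$ coprime to $n$, generate a subgroup of finite index in $\U(\Z[\zeta]^A)$. Let $\beta=\pi_A\big(\prod_{d\in D(n)}(1-\zeta^d)\big)$, so that $\pi_A(\xi_k)=\sigma_k(\beta)/\beta$. The element $\beta$ is fixed by $A$, and $\sigma_{-1}(\beta)/\beta$ is a root of unity. Hence, up to roots of unity, $\pi_A(\xi_k)$ depends only on the coset of $k$ modulo $\GEN{A,-1}$. As $\xi_1=1$, the $|I|-1$ listed units generate a subgroup of finite index. They are independent because $\U(\Z[\zeta]^A)$ has rank $|I|-1$.
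\end{proof}

The second ingredient isolates one component of $\Q H$. A M\"obius inversion takes the place of the recursion of \cite{JOdRVG13}, which requires the subgroups of $H/K$ to form a chain. Let $K\unlhd H$ with $H/K=\GEN{hK}$ of order $n$. Fix a positive multiple $m$ of $\mm(|h|,|H|)$. For a positive integer $k$ coprime to $|h|$, define
$$c(H,K,k)=\prod_{d\in D(n)}\ \prod_{K\leq M\leq H}\left(1-\suma{M}+u_{k,m}(h^d)\suma{M}\right)^{\mu([M:K])}.$$
By Lemma~\ref{exponent}, each bracket is a generalized Bass unit. It is central in $\Z H$, because $M$ is normal in $H$ and $H/M$ is abelian.

\begin{lemma}\label{projections}
Let $\theta\in\Irr(H)$. If $\theta$ is linear with kernel $K$, then
$$\omega_\theta(c(H,K,k))=\prod_{d\in D(n)}\eta_k(\theta(h)^d)^m .$$
Otherwise $\omega_\theta(c(H,K,k))=1$.
\end{lemma}
\begin{proof}
We have $\omega_\theta(\suma{M})=1$ if $M\leq\ker\theta$, and $\omega_\theta(\suma{M})=0$ otherwise. This settles the case $K\not\leq\ker\theta$. If $K\leq\ker\theta$, then $\theta$ is linear. By (\ref{BassValue}), the value is then the displayed product raised to the power $\sum_{K\leq M\leq\ker\theta}\mu([M:K])$. Since $\ker\theta/K$ is cyclic, this sum is $1$ if $\ker\theta=K$ and $0$ otherwise.
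\end{proof}

Now let $(H,K)$ be a generalized strong Shoda pair of $G$, with $\lambda$ and $H_0\leq\dots\leq H_l$ as above. Let $T_i$ be a right transversal of $H_i$ in $H_{i+1}$. Following the idea of \cite{BK19}, we climb the chain by setting
$$z_0=c(H,K,k),\qquad z_{i+1}=\prod_{t\in T_i}z_i^t,\qquad z(H,K,k)=z_l .$$
Let $A_{(H,K)}$ be the group of all $a\in\U(\Z/[H:K]\Z)$ such that $\sigma_a$ fixes $\lambda^G$. For a strong Shoda pair this is the image of $N_G(K)/H$ under its action on $H/K$ \cite[Proposition 3.4]{OdRS}, and $z(H,K,k)$ can be taken to be a single product of conjugates of $c(H,K,k)$.

\begin{theorem}\label{basisGSM}
Let $G$ be a generalized strongly monomial group and let $\mathcal{S}$ be a complete and non-redundant set of generalized strong Shoda pairs of $G$. For $(H,K)\in\mathcal{S}$, let $I_{(H,K)}$ be a set of positive integers coprime to $|H|$, containing $1$, which represents the cosets of $\GEN{A_{(H,K)},-1}$ in $\U(\Z/[H:K]\Z)$. Then
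$$\left\{z(H,K,k)\ \middle|\ (H,K)\in\mathcal{S},\ k\in I_{(H,K)}\setminus\{1\}\right\}$$
is a virtual basis of $\CU{G}$ whose elements belong to the group generated by the generalized Bass units.
\end{theorem}
\begin{proof}
Fix $(H,K)$ and $k$, and put $e_i=e_\Q(\lambda^{H_i})$ for $0\leq i\leq l$. We claim that $z_i$ is a central unit of $\Z H_i$ and that $z_i\in1+\Q H_ie_i$. For $i=0$ this is Lemma~\ref{projections}, since the linear characters with kernel $K$ are the Galois conjugates of $\lambda$.

Assume the claim for some $i<l$ and let $t\in H_{i+1}$. If $e_i^t=e_i$, then $t$ normalizes $H_i$ by (a), so $z_i^t$ lies in $\Z H_i$ and commutes with $z_i$. If $e_i^t\neq e_i$, then by (b) the product of $z_i-1$ and $z_i^t-1$ is zero in either order, and again $z_i$ and $z_i^t$ commute. Thus the factors of $z_{i+1}$ commute with each other. They are permuted by $H_{i+1}$, so $z_{i+1}$ is a central unit of $\Z H_{i+1}$. Suppose that $\theta\in\Irr(H_{i+1})$ and $\rho_\theta(e_i)\neq0$. Then $\theta$ lies over a Galois conjugate of $\lambda^{H_i}$, and by Frobenius reciprocity it is a Galois conjugate of the irreducible character $\lambda^{H_{i+1}}$. Hence $e_i$ belongs to the ideal $\Q H_{i+1}e_{i+1}$, and so does $z_{i+1}-1$. The claim follows.

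Let $z=z(H,K,k)$, $\chi=\lambda^G$, $\zeta=\lambda(h)$ and $A=A_{(H,K)}$. By the claim, $z$ is a central unit of $\Z G$ whose components are all $1$, except the one in $\Q(\chi)=\Q(\zeta)^A$. By Frobenius reciprocity, the multiplicity of $\sigma_a\circ\lambda$ in the restriction of $\chi$ to $H$ is $1$ if $a\in A$ and $0$ otherwise. Lemma~\ref{projections} therefore gives $\det\rho_\chi(z_0)=\pi_A(\xi_k)^m$. Since $z$ is a product of $[G:H]=\chi(1)$ conjugates of $z_0$, we obtain
$$\omega_\chi(z)^{\chi(1)}=\det\rho_\chi(z)=\pi_A(\xi_k)^{m\chi(1)} .$$
So $\omega_\chi(z)$ equals $\pi_A(\xi_k)^m$ up to a root of unity. By Lemma~\ref{relative}, the units attached to $(H,K)$ form a virtual basis of the direct factor $\U(\Z[\zeta]^A)$ of $\U(\O)$. As $(H,K)$ runs through $\mathcal{S}$, each factor of $\U(\O)$ occurs exactly once.
\end{proof}

\section{Groups for which the generalized Bass units do not suffice}

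We now show that the conclusion of Theorem~\ref{basisGSM} is false for finite groups in general, so that Theorem~\ref{basis} does need units of a different kind. The proof is a ping-pong argument, a method applied to Bass units by Gon\c{c}alves and Passman \cite{GP} in order to construct free groups. Here we have to control all the units of a cyclic subgroup, and not only their large powers.

Let $Q_8\rtimes\GEN{c}\cong\SL_2(\F_3)$ be the binary tetrahedral subgroup of $\textnormal{SU}(2)$, with $|c|=3$, and let $y$ be the scalar matrix $i$. We consider the group
$$G_0=\GEN{y,Q_8,c}$$
of order $48$, a central product of $C_4$ and $\SL_2(\F_3)$. Its center is $\GEN{y}$, and we have $G_0/\GEN{y}\cong A_4$ and $G_0/G_0'=G_0/Q_8\cong C_6$. Let $g=yc$ and $C=\GEN{g}$. Then $C$ has order $12$. It is maximal and self-normalizing in $G_0$, because $C/\GEN{y}$ is a Sylow $3$-subgroup of $A_4$. Every element of $G_0$ lies in a conjugate of $C$ or in the group $\GEN{y}Q_8$, which has exponent $4$. So the elements of order not dividing $4$ or $6$ form the rational class of $g$. Since $S_g=\{\pm1\}$, the rank of $\CU{G_0}$ is $1$, by (\ref{rank}).

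Let $\omega$ be a primitive cube root of unity. Let $\rho$ be the tensor product of the natural representation of $G_0$ with the linear character that is trivial on $\GEN{y}Q_8$ and maps $c$ to $\omega^{-1}$. Then $\rho$ is irreducible and unitary of degree $2$. The eigenvalues of $\rho(g)$ are $i$ and $\zeta=i\omega$, and $\zeta$ has order $12$.

\begin{lemma}\label{gap}
If $w\in\U(\Z C)\setminus\pm C$, then the eigenvalues of $\rho(w)$ have absolute values $1$ and $t$, where $\max(t,t^{-1})\geq5+2\sqrt6$.
\end{lemma}
\begin{proof}
By Higman's theorem, the images of $w$ in $\Z(C/\GEN{g^4})$ and $\Z(C/\GEN{g^6})$ are trivial units. They agree in $\Z(C/\GEN{g^2})$, so they are the images of one element of $\pm C$. Dividing $w$ by this element does not change the absolute values of the eigenvalues. Thus we may assume that $w=f(g)$, where $f\in\Z[X]$ and $f-1$ is divisible by $X^4-1$ and by $X^6-1$.

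The eigenvalues of $\rho(w)$ are $f(i)=1$ and $\alpha=f(\zeta)$. We have $\alpha\neq1$, since otherwise $f$ would take the value $1$ at all twelfth roots of unity and $w$ would be $1$. In $\Z[\zeta]$, the element $\alpha-1$ is divisible by $\zeta^6-1=-2$, of norm $16$, and by $\zeta^4-1$, of norm $9$. So its norm is at least $144$. As $\alpha$ is a unit, its four conjugates have absolute values $t,t,t^{-1},t^{-1}$, with $t=|\alpha|$. Therefore $144\leq(1+t)^2(1+t^{-1})^2$. This means that $t+t^{-1}\geq10$, which is the assertion.
\end{proof}

\begin{proposition}\label{pingpong}
Let $\Gamma=\GEN{G_0,\U(\Z C)}$. Then $\Gamma$ contains every generalized Bass unit of $\Z G_0$, and $\Gamma\cap\CU{G_0}=\pm\Cen(G_0)$.
\end{proposition}
\begin{proof}
Let $b=1-\suma{M}+u_{k,m}(h)\suma{M}$ be a generalized Bass unit. It is a central unit of $\Z H$, where $H=\GEN{h}M$. If the order of the cyclic group $H/M$ divides $4$ or $6$, then $\U(\Z(H/M))$ is finite. In this case $b$ has finite order, so $b\in\pm\Cen(H)\subseteq\Gamma$. Otherwise $H/M$ has order $12$. Then $\GEN{h}$ is conjugate to the maximal subgroup $C$, and $H\neq G_0$ because $|G_0/G_0'|=6$. So $H$ is conjugate to $C$, and again $b\in\Gamma$.

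Through $\rho$, the group $\Gamma$ acts on the Riemann sphere $\mathbb{P}^1(\C)$. We use the coordinate $x$ given by an orthonormal basis of eigenvectors of $\rho(g)$. Then $G_0$ acts as the rotation group $A_4$ of a regular tetrahedron, and the axis of $g$ has endpoints $0$ and $\infty$. The four axes of order $3$ are the diagonals of a cube, so any two of their eight endpoints are at angular distance at least $\vartheta=\arccos\frac13$. A point at angular distance $\alpha$ from $0$ has $|x|=\tan(\alpha/2)$. Let $\delta=\tan(\vartheta/4)$. Since $\cos(\vartheta/2)=\sqrt{2/3}$, we have
$$\delta^{-2}=\frac{\sqrt3+\sqrt2}{\sqrt3-\sqrt2}=5+2\sqrt6 .$$
Put
$$X=\{x : |x|<\delta\}\cup\{x : |x|>\delta^{-1}\},\qquad Y=\{x : \delta<|x|<\delta^{-1}\}.$$
Thus $X$ is the union of the open caps of radius $\vartheta/2$ around $0$ and $\infty$, and $Y$ is the complement of the two closed caps. An element $h\in G_0\setminus C$ moves the axis of $g$ to another diagonal of the cube, so the triangle inequality gives $hX\subseteq Y$. An element $w\in\U(\Z C)\setminus\pm C$ acts as $x\mapsto\tau x$, where $|\tau|\geq\delta^{-2}$ or $|\tau|\leq\delta^2$ by Lemma~\ref{gap}. Hence $wY\subseteq X$.

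Let $\gamma\in\Gamma\setminus\pm G_0$. Write $\gamma=h_0w_1h_1\cdots w_lh_l$, with $h_j\in G_0$, $w_j\in\U(\Z C)$ and $l$ minimal. Then $l\geq1$, no $w_j$ belongs to $\pm C$, and $h_1,\dots,h_{l-1}\notin C$. It follows that $w_1h_1\cdots h_{l-1}w_l$ maps $Y$ into $X$. Suppose that $\gamma$ is central in $\Z G_0$. Then $\gamma$ acts trivially on the sphere, so the rotation $h_0^{-1}h_l^{-1}$ maps $Y$ into $X$. In particular it maps the great circle $|x|=1$ to a great circle disjoint from it, which is impossible. Therefore $\Gamma\cap\CU{G_0}\subseteq\pm G_0$, and the result follows.
\end{proof}

\begin{theorem}\label{counterexample}
For a finite group $G$, let $\mathcal{B}(G)$ be the group generated by $\pm G$ and all generalized Bass units of $\Z G$.
\begin{enumerate}
\item If $G_0$ is an epimorphic image of $G$, then $\mathcal{B}(G)\cap\CU{G}$ has infinite index in $\CU{G}$.
\item If $|G|<48$, then $\mathcal{B}(G)\cap\CU{G}$ has finite index in $\CU{G}$.
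\end{enumerate}
\end{theorem}
\begin{proof}
Extend an epimorphism $G\to G_0$ linearly to $\pi:\Q G\to\Q G_0$. It maps each generalized Bass unit of $\Z G$ to a generalized Bass unit of $\Z G_0$, since $\pi(\suma{M})=\suma{\pi(M)}$ and $\pi(u_{k,m}(h))=u_{k,m}(\pi(h))$ by (\ref{BassValue}). So Proposition~\ref{pingpong} shows that $\pi(\mathcal{B}(G)\cap\CU{G})$ is finite. On the other hand, $\pi$ projects $\Cen(\Q G)$ onto a direct factor $\Cen(\Q G_0)$. Hence it maps $\U(\O)$ onto the unit group of the maximal order of $\Cen(\Q G_0)$, which has rank $1$. Every subgroup of finite index in $\CU{G}$ therefore has infinite image under $\pi$. This proves the first part.

Now let $1<|G|<48$ and let $N$ be a minimal normal subgroup of $G$. Then $N$ is abelian. As $|G/N|<24$, the group $G/N$ is supersolvable or isomorphic to $A_4$. In the latter case $N$ is central of order $2$ or $3$, and the preimage of the Klein four-group is a normal subgroup of index $3$ which is abelian or isomorphic to $Q_8$. So $G$ is abelian-by-supersolvable or $G\cong\SL_2(\F_3)$. In the first case Theorem~\ref{basisGSM} applies, and in the second $\CU{G}$ is finite by (\ref{rank}).
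\end{proof}

\begin{remark}
The group $G_0$ is nilpotent-by-cyclic of derived length $3$, whereas Theorem~\ref{basisGSM} covers all nilpotent groups and all metabelian groups. The groups in the first part of Theorem~\ref{counterexample} are not monomial. We do not know whether $\mathcal{B}(G)$ contains a subgroup of finite index in $\CU{G}$ for every monomial group $G$.
\end{remark}

\section{Application: Frobenius groups with cyclic complement}

For these groups, Proposition~\ref{determinant} gives a short description of a virtual basis in which neither $\nu$ nor Shoda pairs appear. A Frobenius kernel is nilpotent, by Thompson's theorem. So the units $z(g,k)$ of Section~\ref{SectionBasis} are defined for all its elements $g$.

\begin{theorem}\label{frobenius}
Let $G=N\rtimes\GEN{b}$ be a Frobenius group with kernel $N$, let $n=|b|$ and let $m=\mm(n,|N|)$. Then the following units together form a virtual basis of $\CU{G}$:
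\begin{enumerate}
\item $z(g,k)$, with $g\in\Rc\cap N$ and $k\in I_g\setminus\{1\}$;
\item $1-\suma{N}+u_{k,m}(b^d)\suma{N}$, with $d\mid n$, $1<k<\frac n{2d}$ and $\gcd(k,n/d)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every element outside $N$ is conjugate to exactly one element of $\GEN{b}$. So we may take $\Rc\setminus N=\{b^d : d\mid n,\ d<n\}$, and $S_{b^d}=\{\pm1\}$. Let $u=u_{k,m}(b^d)$ and $z=1-\suma{N}+u\suma{N}$. By Lemma~\ref{exponent}, and because $G/N$ is abelian, $z\in\CU{G}$.

Let $\chi\in\Irr(G)$. If $N\leq\ker\chi$, then $\rho_\chi(z)=\rho_\chi(u)$. Otherwise $\rho_\chi(z)=1$ and $\chi$ is induced from $N$. In this case the restriction of $\rho_\chi$ to $\GEN{b}$ is a multiple of the regular representation, in which a unit of $\Z\GEN{b}$ has determinant $\pm1$. Hence $\Log(z)=\Log(u)$. The theorem now follows from (\ref{LogSubnormal}) and Proposition~\ref{determinant}.
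\end{proof}

\begin{example}
Assume moreover that $N=\GEN{a}$ is cyclic of order $s$, and let $a^b=a^e$. Then the units of the first type are
$$\prod_{i=0}^{n-1}u_{k,\varphi(s/d)}\big(a^{de^i}\big),$$
where $d$ divides $s$ and $k$ runs through representatives of the non-trivial cosets of $\GEN{e,-1}$ in $\U(\Z/(s/d)\Z)$. No condition on the prime divisors of $s$ and $n$ is needed. The groups of \cite[Section 5]{JOdRVG13} are those for which $s$ and $n$ are prime powers.
\end{example}

\begin{thebibliography}{99}

\bibitem{Aleev} R.Zh. Aleev, Units of character fields and central units of integral group rings of finite groups, Mat. Tr. 3 (2000), 3--37.

\bibitem{BMM} A. B\"achle, S. Maheshwary, L. Margolis, Abelianization of the unit group of an integral group ring, Pacific J. Math. 312 (2021), 309--334.

\bibitem{BK19} G.K. Bakshi, G. Kaur, A generalization of strongly monomial groups, J. Algebra 520 (2019), 419--439.

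\bibitem{BK22} G.K. Bakshi, G. Kaur, Central units of integral group rings of monomial groups, Proc. Amer. Math. Soc. 150 (2022), 3357--3368.

\bibitem{BM} G.K. Bakshi, S. Maheshwary, On the index of a free abelian subgroup in the group of central units of an integral group ring, J. Algebra 434 (2015), 72--89.

\bibitem{Bass} H. Bass, The Dirichlet unit theorem, induced characters, and Whitehead groups of finite groups, Topology 4 (1966), 391--410.

\bibitem{Ferraz} R.A. Ferraz, Simple components and central units in group algebras, J. Algebra 279 (2004), 191--203.

\bibitem{FS} R.A. Ferraz, J.J. Sim\'on, Central units in metacyclic integral group rings, Comm. Algebra 36 (2008), 3708--3722.

\bibitem{GP} J.Z. Gon\c{c}alves, D.S. Passman, Linear groups and group rings, J. Algebra 295 (2006), 94--118.

\bibitem{JOdRVG13} E. Jespers, G. Olteanu, \'A. del R\'io, I. Van Gelder, Group rings of finite strongly monomial groups: central units and primitive idempotents, J. Algebra 387 (2013), 99--116.

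\bibitem{JOdRVG14} E. Jespers, G. Olteanu, \'A. del R\'io, I. Van Gelder, Central units of integral group rings, Proc. Amer. Math. Soc. 142 (2014), 2193--2209.

\bibitem{JP} E. Jespers, M.M. Parmenter, Construction of central units in integral group rings of finite groups, Proc. Amer. Math. Soc. 140 (2012), 99--107.

\bibitem{JPS} E. Jespers, M.M. Parmenter, S.K. Sehgal, Central units of integral group rings of nilpotent groups, Proc. Amer. Math. Soc. 124 (1996), 1007--1012.

\bibitem{JdR} E. Jespers, \'A. del R\'io, Group Ring Groups, Vol. 1: Orders and Generic Constructions of Units, De Gruyter, Berlin, 2016.

\bibitem{JdRVG} E. Jespers, \'A. del R\'io, I. Van Gelder, Writing units of integral group rings of finite abelian groups as a product of Bass units, Math. Comp. 83 (2014), 461--473.

\bibitem{OdRS} A. Olivieri, \'A. del R\'io, J.J. Sim\'on, On monomial characters and central idempotents of rational group algebras, Comm. Algebra 32 (2004), 1531--1550.

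\bibitem{Ramachandra} K. Ramachandra, On the units of cyclotomic fields, Acta Arith. 12 (1966), 165--173.

\bibitem{RitterSehgal} J. Ritter, S.K. Sehgal, Trivial units in $RG$, Math. Proc. R. Ir. Acad. 105A (2005), 25--39.

\bibitem{Washington} L.C. Washington, Introduction to Cyclotomic Fields, second ed., Grad. Texts in Math. 83, Springer, New York, 1997.

\end{thebibliography}

\end{document}
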